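# A one-page proof of the Hellinger–Kantorovich Cramér–Rao bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaffe, Yang, García Trillos and Sen proved a lower bound on convex combinations of the variance and the sensitivity of an unbiased estimator. Their proof uses the theory of absolutely continuous curves in Hellinger–Kantorovich space. We prove their theorem at full strength with no geometry. The estimator is approximated by finite sums of products built from its values on a grid, and for a product the required differentiation formula is Leibniz's rule. The same lemma gives their companion theorem, that the bound is attained asymptotically by $Z$-estimators.

## 1. The theorem

A path $(P_t)_{0\le t\le\delta}$ of probability measures on $\mathbb R^d$ has *source* $\xi_t$ and *velocity* $v_t$ if $\partial_tP_t+\operatorname{div}(v_tP_t)=\xi_tP_t$ weakly. This means that for each $f\in C_c^\infty(\mathbb R^d)$ the map $t\mapsto\int f\,dP_t$ is absolutely continuous, and

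$$
\frac{d}{dt}\int f\,dP_t=\int (f\xi_t+\nabla f\cdot v_t)\,dP_t\qquad\text{for a.e. }t. \tag{1}
$$

Let $\Theta\subseteq\mathbb R^p$ be open, and let $(P_\theta)_{\theta\in\Theta}$ be probability measures on $\mathbb R^d$ with Lebesgue densities. Fix $\lambda\in[0,1]$. Our assumption on the model is the following.

**(H)** There are locally Lipschitz *scores* $\phi_\theta:\mathbb R^d\to\mathbb R^p$ such that, along every segment $\theta_t=\theta+tb$ $(0\le t\le\delta)$ in $\Theta$, the path $P_{\theta_t}$ has source and velocity

$$
\xi_t=\lambda\, b^\top\phi_{\theta_t},\qquad v_t=(1-\lambda)(D\phi_{\theta_t})^\top b. \tag{2}
$$

Here $D$ is the Jacobian in $x$. It exists a.e. by Rademacher's theorem, which says that locally Lipschitz functions are differentiable a.e.

Every $\mathrm{HK}_\lambda$ regular model in the sense of [1, Definition 3.1] satisfies (H). That definition also requires finite second moments of $P_\theta$ and uniqueness of the scores, which we do not need. Put

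$$
A(\theta)=\mathbb E_\theta[\phi_\theta\phi_\theta^\top],\qquad B(\theta)=\mathbb E_\theta[D\phi_\theta D\phi_\theta^\top],\qquad I=\lambda A+(1-\lambda)B.
$$

Where $I$ is invertible, put $V=I^{-1}AI^{-1}$ and $S=I^{-1}BI^{-1}$.

Let $T$ be a locally Lipschitz function of an i.i.d. sample $X_1,\dots,X_n$ from $P_\theta$. Write $\operatorname{Var}_\theta T$ for its covariance matrix. Its *sensitivity* is

$$
\operatorname{Sen}_\theta T=\sum_{i=1}^n\mathbb E_\theta\big[D_{x_i}T\,(D_{x_i}T)^\top\big].
$$

**Theorem 1** ([1, Theorem 3.13 and Corollary 3.15]). *Assume (H). Let $T:(\mathbb R^d)^n\to\mathbb R^q$ be locally Lipschitz, with $\mathbb E_\theta T=\chi(\theta)$ for a $C^1$ function $\chi$. Suppose that $A$, $B$, $\operatorname{Var}_\theta T$ and $\operatorname{Sen}_\theta T$ are finite and continuous in $\theta$. Then, at every $\theta$ where $I(\theta)$ is invertible,*

$$
\lambda\operatorname{Var}_\theta T+(1-\lambda)\operatorname{Sen}_\theta T\ \succeq\ \frac1n\,\chi'(\theta)\,I(\theta)^{-1}\chi'(\theta)^\top. \tag{3}
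$$

*If $T$ is unbiased for $\theta$, the right side is $I(\theta)^{-1}/n$. In that case, for $0<\lambda<1$:*

- *$n\operatorname{Var}_\theta T\preceq V(\theta)$ implies $n\operatorname{Sen}_\theta T\succeq S(\theta)$;*
- *$n\operatorname{Sen}_\theta T\preceq S(\theta)$ implies $n\operatorname{Var}_\theta T\succeq V(\theta)$.*

### Previous proofs

The case $\lambda=1$ is the inequality of Rao and Cramér [2, 3]. The case $\lambda=0$ is due to Li and Zhao [4]. Its derivation is short when integration by parts against the estimator is assumed valid; see also [5]. García Trillos, Jaffe and Sen [6] treated $\lambda=0$ for locally Lipschitz estimators, using the probabilistic representation of solutions of the continuity equation.

For general $\lambda$, the only proof I know is that of [1]. It rests on five steps.

1. The scores lie in the Hellinger–Kantorovich (HK) tangent space. This is a density theorem, proved in three cases [1, Proposition 2.4].
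2. Solutions of the weak equation with tangent fields of finite energy are the 2-absolutely continuous curves for the HK metric [1, Proposition 2.6]. This is quoted from Liero, Mielke and Savaré [7] and Fleißner [8].
3. The product path $P_{\theta_t}^{\otimes n}$ is such a curve. This tensorization is asserted without a separate proof.
4. Along such curves, the weak equation extends to locally Lipschitz test functions, by mollification and cutoff [1, Theorem 2.8].
5. Cauchy–Schwarz and continuity give the bound.

### What is new

Steps 1–4, which take several pages together with the quoted theory, are replaced by Lemma 2 below. One explicit approximation handles both the roughness of the estimator and the passage from one observation to $n$. No metric on measures, tangent space or Sobolev density theorem appears, and there are no cases in $\lambda$. Beyond basic Lebesgue integration, the only tool is Rademacher's theorem, which is already needed to define sensitivity.

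The approximation is a quasi-interpolant in the sense of Schoenberg [9]. The cutoff and step 5 are standard and are shared with [1].

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are further uses of the lemma.

## 2. The proof

Write $\mathbb E_t$ and $\|\cdot\|_t$ for the expectation and $L^2$ norm when the $X_i$ are i.i.d. from $P_t$.

**Lemma 2.** *Let $(P_t)_{0\le t\le\delta}$ have Lebesgue densities, source $\xi_t$ and velocity $v_t$. Let $F:(\mathbb R^d)^n\to\mathbb R$ be locally Lipschitz. Suppose that $\|\xi_t\|_t$, $\|v_t\|_t$, $\|F\|_t$ and $\|\nabla F\|_t$ are bounded in $t$. Then for $0\le\tau\le\delta$,*

$$
\mathbb E_\tau F-\mathbb E_0F=\int_0^\tau L_tF\,dt,\qquad L_tF:=\sum_{i=1}^n\mathbb E_t\big[F\,\xi_t(X_i)+\nabla_{x_i}F\cdot v_t(X_i)\big]. \tag{4}
$$

*Moreover, for a.e. $t$ we have $\mathbb E_t\xi_t=0$ and*

$$
\Big|\frac d{dt}\mathbb E_tF\Big|\le\sqrt n\,\Big(\|F-\mathbb E_tF\|_t\,\|\xi_t\|_t+\|\nabla F\|_t\,\|v_t\|_t\Big). \tag{5}
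$$

*Proof.* **Products.** Let $F=f_1(x_1)\cdots f_n(x_n)$ with $f_i\in C_c^\infty(\mathbb R^d)$. Then $\mathbb E_tF=\prod_i\int f_i\,dP_t$, so (4) follows from (1) and Leibniz's rule. By linearity, (4) holds for finite sums of such products.

**Limits.** Suppose that, Lebesgue-a.e.,

$$
F_k\to F,\qquad \nabla F_k\to\nabla F,\qquad |F_k|+|\nabla F_k|\le H,
$$

where $\|H\|_t$ is bounded in $t$. For each $t$, dominated convergence gives $\mathbb E_tF_k\to\mathbb E_tF$ and $L_tF_k\to L_tF$. Also $|L_tF_k|\le n\|H\|_t(\|\xi_t\|_t+\|v_t\|_t)$ is uniformly bounded. So (4), including the measurability of its integrand, passes from the $F_k$ to $F$.

Taking $F_k=(1-|x|/k)_+F$ and $H=2|F|+|\nabla F|$, we see that it suffices to prove (4) for Lipschitz $F$ with compact support.

**The grid.** Let $\rho\in C_c^\infty(\mathbb R)$ be the tent function $(1-|u|)_+$ convolved with an even $C_c^\infty$ probability density. It inherits from the tent function the identities

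$$
\sum_{j\in\mathbb Z}\rho(u-j)=1,\qquad \sum_{j\in\mathbb Z}j\,\rho(u-j)=u.
$$

Write $x^1,\dots,x^{nd}$ for the scalar coordinates of $x$. By these identities, the linear operator

$$
Q_\varepsilon G(x)=\sum_{z\in\mathbb Z^{nd}}G(\varepsilon z)\prod_{l=1}^{nd}\rho\big(x^l/\varepsilon-z^l\big)
$$

fixes affine functions. Since $F$ has compact support, $Q_\varepsilon F$ is a finite sum of products, and so it satisfies (4).

Let $F$ be differentiable at $x$, and put $G(y)=F(y)-F(x)-\nabla F(x)\cdot(y-x)$. Only boundedly many terms of $Q_\varepsilon G$ are nonzero near $x$, and they all have $|\varepsilon z-x|\le C\varepsilon$. Therefore, with $C=C(\rho,nd)$,

$$
\begin{aligned}
|Q_\varepsilon F(x)-F(x)|+\varepsilon\,|\nabla Q_\varepsilon F(x)-\nabla F(x)|
&=|Q_\varepsilon G(x)|+\varepsilon\,|\nabla Q_\varepsilon G(x)|\\
&\le C\sup_{|y-x|\le C\varepsilon}|G(y)|.
\end{aligned}
$$

The right side is $o(\varepsilon)$, and it is at most $2C^2\operatorname{Lip}(F)\,\varepsilon$. Thus $Q_{1/k}F\to F$ and $\nabla Q_{1/k}F\to\nabla F$ a.e. and boundedly. The limit step, with $H$ constant, proves (4).

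**The inequality.** Taking $F=1$ in (4) gives $\mathbb E_t\xi_t=0$ for a.e. $t$. For such $t$ we have $L_tF=L_t(F-\mathbb E_tF)$, and by independence $\sum_i\xi_t(X_i)$ has norm $\sqrt n\,\|\xi_t\|_t$. The vector $(v_t(X_i))_{i\le n}$ has norm $\sqrt n\,\|v_t\|_t$. Now (5) follows from (4) by Cauchy–Schwarz. ∎

*Proof of Theorem 1.* Fix $a\in\mathbb R^q$ and put

$$
F=a^\top T,\qquad b=I(\theta)^{-1}\chi'(\theta)^\top a,\qquad \theta_t=\theta+tb\quad(0\le t\le\delta),
$$

with $\delta$ small enough that the segment lies in $\Theta$. With the fields (2), and all matrices evaluated at $\theta_t$,

$$
\begin{aligned}
\|F-\mathbb E_tF\|_t^2&=a^\top(\operatorname{Var}T)a,&\qquad \|\xi_t\|_t^2&=\lambda^2\,b^\top Ab,\\
\|\nabla F\|_t^2&=a^\top(\operatorname{Sen}T)a,& \|v_t\|_t^2&=(1-\lambda)^2\,b^\top Bb.
\end{aligned}
$$

These quantities and $\mathbb E_tF=a^\top\chi(\theta_t)$ are continuous in $t$, so Lemma 2 applies. By (5) and $2\sqrt{xy}\le x+y$,

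$$
2\,a^\top\chi' b\ \le\ n\,a^\top\big(\lambda\operatorname{Var}T+(1-\lambda)\operatorname{Sen}T\big)a+b^\top Ib
$$

at $\theta_t$ for a.e. $t$. By continuity this also holds at $t=0$. There $a^\top\chi'b=b^\top Ib=a^\top\chi'I^{-1}\chi'^\top a$, which gives (3).

For $\chi(\theta)=\theta$, the identity $\lambda V+(1-\lambda)S=I^{-1}$ turns (3) into

$$
\lambda(n\operatorname{Var}T-V)+(1-\lambda)(n\operatorname{Sen}T-S)\succeq0,
$$

and both implications follow. ∎

## 3. Attainment

The second main result of [1] also needs no geometry. Lemma 2 with $n=1$ supplies the information identity, and the rest is the usual $Z$-estimator argument, as in [1]. The hypotheses below are implied by those of [1, Theorem 4.8].

**Theorem 3.** *Assume (H), with $(\theta,x)\mapsto\phi_\theta(x)$ of class $C^1$. If $\lambda=0$, assume as in [1] that the scores are normalized by $\mathbb E_\theta\phi_\theta=0$. Let the $X_i$ be i.i.d. from $P_{\theta_0}$, with $I(\theta_0)$ invertible. Suppose the following hold for an open ball $U\subseteq\Theta$ about $\theta_0$.*

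1. *$\sup_{r,s\in U}\mathbb E_r[|\phi_s|^2+|D\phi_s|^2]<\infty$.*
2. *$K(r,s):=\mathbb E_r[\lambda\phi_s\phi_r^\top+(1-\lambda)D\phi_sD\phi_r^\top]$ is continuous at $(\theta_0,\theta_0)$.*
3. *The averages $J_n(s)=\frac1n\sum_i\partial_s\phi_s(X_i)$ and $M_n(s)=\frac1n\sum_i(D\phi_sD\phi_s^\top)(X_i)$ converge in probability, uniformly on $U$, to their finite means $J(s)$ and $M(s)$.*
4. *The estimator $T_n$ tends to $\theta_0$ in probability. With probability tending to one, $T_n$ is continuous and solves $\sum_i\phi_{T_n(x)}(x_i)=0$ for all $x$ in a neighborhood of the sample.*

*Then*

$$
\sqrt n\,(T_n-\theta_0)\xrightarrow{d}\mathcal N(0,V(\theta_0)),\qquad n\sum_iD_{x_i}T_n(D_{x_i}T_n)^\top\xrightarrow{P}S(\theta_0).
$$

*Proof.* Apply (4) with $n=1$ to the components of $\phi_s$, along the segment from $r$ to $s$. Condition 1 supplies the required bounds, and we get

$$
\mathbb E_s\phi_s-\mathbb E_r\phi_s=\int_0^1K\big(r+t(s-r),s\big)(s-r)\,dt\qquad(r,s\in U). \tag{6}
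$$

**The scores are centered on $U$.** For $\lambda=0$ this is assumed, so let $\lambda>0$ and put $c(s)=\mathbb E_s\phi_s$. As $s\to r$, the right side of (6) tends to zero because $K$ is bounded. Also $\mathbb E_r\phi_s\to c(r)$, because $\phi_s\to\phi_r$ pointwise and the $\phi_s$ are bounded in $L^2(P_r)$. So $c$ is continuous. By Lemma 2, its $j$th component vanishes a.e. on every segment in $U$ parallel to the $j$th axis. Hence $c=0$ on $U$.

**The information identity.** The functions $J$ and $M$ are continuous, being almost sure uniform limits of continuous functions along a subsequence. With $\Psi_n(s)=\frac1n\sum_i\phi_s(X_i)$ and $\theta_0+h\in U$,

$$
\Psi_n(\theta_0+h)-\Psi_n(\theta_0)=\int_0^1J_n(\theta_0+th)\,h\,dt. \tag{7}
$$

Letting $n\to\infty$ gives $\mathbb E_{\theta_0}\phi_{\theta_0+h}=J(\theta_0)h+o(|h|)$. By (6), centering and condition 2, the same quantity equals $-I(\theta_0)h+o(|h|)$. Hence $J(\theta_0)=-I(\theta_0)$.

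**The two limits.** Taking $h=T_n-\theta_0$ in (7) gives, with probability tending to one,

$$
\Psi_n(\theta_0)=\big(I(\theta_0)+o_P(1)\big)(T_n-\theta_0).
$$

The central limit theorem for $\Psi_n(\theta_0)$ and Slutsky's lemma give the first limit.

Next, $J_n(T_n)\to-I(\theta_0)$ and $M_n(T_n)\to B(\theta_0)$ in probability. So $J_n(T_n)$ is invertible with probability tending to one. By the implicit function theorem, the continuous solution $T_n$ is then $C^1$ near the sample, with $D_{x_i}T_n=-\frac1nJ_n(T_n)^{-1}D\phi_{T_n}(X_i)$. Therefore

$$
n\sum_iD_{x_i}T_n(D_{x_i}T_n)^\top=J_n(T_n)^{-1}M_n(T_n)J_n(T_n)^{-\top}\xrightarrow{P}S(\theta_0).\qquad∎
$$

## 4. Lower bounds without solving for the scores

Inequality (5) allows any source and velocity. They need not come from a common potential as in (2). One can therefore choose $v$ and read off $\xi$, instead of solving a differential equation for $\phi$.

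For example, let $P_\theta$ be uniform on $[0,\theta]$. For $u>0$, take $v(x)=(x/\theta)^{1+u}$ and $\xi=v'-1/\theta$. Then (1) holds, because

$$
\int(f\xi+f'v)\,dP_\theta=\frac{f(\theta)}\theta-\frac1{\theta^2}\int_0^\theta f\,dx=\frac d{d\theta}\int f\,dP_\theta .
$$

The norms are

$$
\|\xi\|^2=\frac{u^2}{(1+2u)\theta^2}\le\frac u{2\theta^2},\qquad \|v\|^2=\frac1{3+2u}\le\frac1{2u}.
$$

Let $T$ be unbiased for $\theta$ and locally Lipschitz, with continuous variance and sensitivity. By (5) and continuity,

$$
1\le\sqrt{\frac{nu\operatorname{Var}_\theta T}{2\theta^2}}+\sqrt{\frac{n\operatorname{Sen}_\theta T}{2u}}
$$

for every $\theta$ and $u$. Minimizing over $u$ gives

$$
\operatorname{Var}_\theta T\cdot\operatorname{Sen}_\theta T\ \ge\ \frac{\theta^2}{4n^2}.
$$

This is a finite-sample form of the conclusion in [1, Section 4.3] that, in this model, variance $o(1/n)$ is incompatible with sensitivity $O(1/n)$.
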